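\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Hi}{H^\infty}
\newcommand{\Tr}{\operatorname{Tr}}
\numberwithin{equation}{section}

\begin{document}

\title[Gleason's problem]{Gleason's problem for balanced domains in
$\C^2$ with almost Lipschitz boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every modulus of continuity weaker than the Lipschitz one, we construct a
bounded, balanced, pseudoconvex domain in $\C^2$ whose boundary has that modulus
and on which Gleason's problem has a negative answer at every point, both for
$A(D)$ and for $\Hi(D)$. Such domains exist arbitrarily near the ball. For
balanced domains of class $C^\alpha$ we show that the loss of smoothness in
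Gleason's problem at the center is exactly $1/\alpha-1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the effect of boundary regularity on the most elementary
division problem in several complex variables. Let $D\subset\C^n$ be a bounded
domain and let $\xi\in D$. Let $\mathcal B$ be either the algebra $\Hi(D)$ of
bounded holomorphic functions, or the algebra $A(D)$ of holomorphic functions
continuous on $\overline D$. Gleason's problem \cite{Gl} asks whether every
$f\in\mathcal B$ with $f(\xi)=0$ can be written as
\begin{equation}\label{E:div}
f(x)=\sum_{i=1}^n (x_i-\xi_i)\,g_i(x),\qquad g_1,\dots,g_n\in\mathcal B .
\end{equation}
For $n=1$ this is trivial. For $n\ge2$ the answer depends on the domain, and the
earlier work falls into three groups.
\smallskip

First, the answer is positive for convex domains of class $C^2$, by a theorem of
Leibenzon (see \cite{He}). His method extends to convex domains of class
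$C^{1,\epsilon}$ \cite{Gr}, and to suitable star-shaped domains \cite{BF1},
\cite{Ko}.
\smallskip

Second, $\overline\partial$-methods give a positive answer for strongly
pseudoconvex domains \cite{KN}, \cite{Ov}. In $\C^2$ they also cover
pseudoconvex domains with real-analytic boundary \cite{FO} or of finite type
\cite{No}, and Reinhardt domains of class $C^2$ \cite{LW}.
\smallskip

Third, Backlund and F\"allstr\"om \cite{BF2} showed that the answer can be
negative for pseudoconvex domains. Their approach goes back to Sibony's
construction of domains from which all bounded holomorphic functions extend
\cite{Si}. To our knowledge, the literature contains no counterexample in $\C^2$
whose boundary is a H\"older graph, and none that is balanced.
\smallskip

One is thus led to ask whether a H\"older condition on the boundary rules out
counterexamples, at least when the domain is balanced and has polynomially convex
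closure. We show that it does not, and that no modulus of continuity short of the
Lipschitz one does. The results are as follows.

\begin{itemize}
\item If $\omega(\delta)/\delta\to\infty$ as $\delta\to0$, there is a bounded,
balanced, pseudoconvex domain $D\subset\C^2$ of class $C^\omega$ with this
property: at \emph{every} $\xi\in D$, some $f\in A(D)$ with $f(\xi)=0$ has no
representation \eqref{E:div}, even with $g_i\in\Hi(D)$ (Theorem \ref{T:main}).
No maximal ideal of $A(D)$ at an interior point is finitely generated
(Corollary \ref{C:fg}).
\item[]
\item On balanced domains of class $C^\alpha$, division at the center is
possible for functions with more than $1/\alpha-1$ orders of smoothness. This
exponent cannot be lowered (Theorem \ref{T:loss}).
\item[]
\item The domains of Theorem \ref{T:main} can be taken arbitrarily near the ball
(Proposition \ref{P:ball}).
\item[]
\item Consider the basin of attraction of the homogeneous lift of a polynomial of
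one variable. The answer at the center is positive if the filled Julia set has
Hausdorff dimension greater than one, and negative if it has dimension less than
one (Proposition \ref{P:basin}).
\end{itemize}
\smallskip

Our domains are built from generalized Julia sets, in the sense of \cite{BB}.
Goncharov and Hatino\u glu \cite{GH} used Cantor sets of this kind to produce
irregular Widom factors; see also \cite{AG}. That phenomenon is the closest
one-variable relative of Proposition \ref{P:key}, and for $\xi=0$ the proposition
amounts to a jump between two consecutive Widom factors. The other ingredient is
the classical Euler--Jacobi formula.

We do not settle Gleason's problem for pseudoconvex domains with Lipschitz or
smoother boundary. The remark at the end of Section \ref{S:main} explains why the
present construction cannot reach the Lipschitz class.

The paper is arranged as follows. Section \ref{S:prelim} fixes the notation and
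records some soft facts about division. Section \ref{S:main} contains the
construction and the proofs of Theorems \ref{T:main} and \ref{T:loss}. Section
\ref{S:further} treats domains near the ball and basins of attraction. The
estimate for the modulus of continuity is proved in the Appendix.

\section{Preliminaries}\label{S:prelim}

\subsection{Balanced domains}
Throughout, a \emph{balanced domain} is a set $D=\{h<1\}\subset\C^n$, where the
Minkowski function $h$ is continuous, is positive away from the origin, and
satisfies $h(\lambda x)=|\lambda|h(x)$ for $\lambda\in\C$. Such a domain is
bounded. It is pseudoconvex exactly when $\log h$ is plurisubharmonic. We write
$\|f\|$ for the supremum of $|f|$ on $D$, and $S$ for the unit sphere of $\C^n$.

A holomorphic function on $D$ is the locally uniform sum of a series of
homogeneous polynomials, and each term has norm at most $\|f\|$. If $f\in A(D)$,
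the dilates $f_r(x)=f(rx)$ converge uniformly to $f$ as $r\uparrow 1$. Hence the
polynomials are dense in $A(D)$.

A \emph{modulus of continuity} is a continuous, concave, increasing function
$\omega$ on $[0,\infty)$ with $\omega(0)=0$. We say that $D$ is \emph{of class
$C^\omega$} if
$$
|h(x)-h(y)|\le C\,\omega(|x-y|),\qquad x,y\in S .
$$
It is equivalent to ask this of $\log h$. By homogeneity and concavity, the
inequality for $h$ then holds on every bounded subset of $\C^n$. The boundary of
$D$ is the graph $\{x/h(x):x\in S\}$ over the sphere. When
$\omega(\delta)=\delta^\alpha$, $0<\alpha\le1$, we write $C^\alpha$; the case
$\alpha=1$ is the Lipschitz class.

\subsection{Division}
Let $f\in\Hi(D)$. We call $f$ \emph{divisible at $\xi$} if \eqref{E:div} has a
solution with $g_i\in\Hi(D)$. We let $N_\xi(f)$ be the infimum of
$\max_i\|g_i\|$ over all such solutions, with $N_\xi(f)=\infty$ if there is none.
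We call $\xi$ a \emph{Gleason point} if every $f\in\Hi(D)$ with $f(\xi)=0$ is
divisible at $\xi$.

\begin{Lem}\label{L:soft}
Let $D$ be a balanced domain and let $\xi\in D$.
\begin{itemize}
\item[(1)] Let $\{f_j\}$ be a bounded sequence in $A(D)$ with $f_j(\xi)=0$ and
$N_\xi(f_j)\to\infty$. Then there is $\{c_j\}\in\ell^1$ such that $\sum c_jf_j$
is not divisible at $\xi$.
\item[(2)] If every $f\in A(D)$ with $f(\xi)=0$ is divisible at $\xi$, then $\xi$
is a Gleason point.
\item[(3)] The set of Gleason points is open.
\item[(4)] If the ideal $\mathfrak m_\xi=\{f\in A(D):f(\xi)=0\}$ is finitely
generated, then $\xi$ is a Gleason point.
\end{itemize}
\end{Lem}

\begin{proof}
Define $\mathcal S_\xi:\Hi(D)^n\to\Hi(D)$ by
$\mathcal S_\xi g=\sum(x_i-\xi_i)g_i$. Let $T$ be a bounded operator from a
Banach space $X$ to $\Hi(D)$ whose range lies in that of $\mathcal S_\xi$. The
induced map $X\to\Hi(D)^n/\ker\mathcal S_\xi$ has closed graph, so
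\begin{equation}\label{E:cg}
N_\xi(Tv)\le C\|v\|_X,\qquad v\in X .
\end{equation}
Taking $X=\ell^1$ and $Tc=\sum c_jf_j$ proves (1).

For (2), take $X=\mathfrak m_\xi$. Given $f\in\Hi(D)$ with $f(\xi)=0$, apply
\eqref{E:cg} to $f_r-f_r(\xi)$. Then let $r\uparrow1$ and use Montel's theorem.

For (3), note that $\xi$ is a Gleason point exactly when the operator
$(g,c)\mapsto\mathcal S_\xi g+c$ maps $\Hi(D)^n\oplus\C$ onto $\Hi(D)$. This
operator depends continuously on $\xi$, and surjectivity is an open condition.

For (4), let $f_1,\dots,f_m$ generate $\mathfrak m_\xi$, so that
$(g_i)\mapsto\sum f_ig_i$ maps $A(D)^m$ onto $\mathfrak m_\xi$. The map is still
onto if the $f_i$ are replaced by sufficiently close polynomials vanishing at
$\xi$. These polynomials lie in the ideal generated by the $x_i-\xi_i$, so (2)
applies.
\end{proof}

\section{The role of the Euler--Jacobi formula}\label{S:main}

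Points of $\C^2$ will be written $x=(z,w)$.

\subsection{Construction of the domains}\label{SS:constr}
The data are real numbers $M_j$ and integers $k_j$, $j\ge1$, subject to
\begin{equation}\label{E:param}
M_j\ge4,\qquad k_j\ge 2^j\log(2M_j).
\end{equation}
Put $t_0=\mu_0=1$, and for $j\ge1$ put
$$
t_j=k_1\cdots k_j,\qquad \mu_j=2^{-j}M_1\cdots M_j\ge 2^j .
$$
Define polynomials of one variable by
$$
p_0(\zeta)=\zeta,\qquad p_j=M_j\big(p_{j-1}^{\,k_j}-1\big).
$$
Then $p_j$ has degree $t_j$. Its homogenization $P_j(z,w)=w^{t_j}p_j(z/w)$
satisfies
$$
P_0=z,\qquad P_j=M_j\big(P_{j-1}^{\,k_j}-w^{t_j}\big).
$$
Finally, set
$$
h_j=\max\big(|P_j|,|w|^{t_j}\big)^{1/t_j}.
$$

\begin{Lem}\label{L:size}
The functions $h_j$ converge uniformly on $S$ to the Minkowski function $h$ of a
balanced pseudoconvex domain $D$. Away from the origin,
\begin{equation}\label{E:size}
\tfrac12\,h_j^{t_j}\le h^{t_j}<2\,h_j^{t_j},\qquad j\ge1 .
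\end{equation}
Moreover $\|P_j\|\le2$, we have $|w|<1$ on $D$, and $\overline D$ is polynomially
convex.
\end{Lem}

\begin{proof}
Write $U=P_{j-1}^{k_j}$ and $V=w^{t_j}$. Then $h_{j-1}^{t_j}=\max(|U|,|V|)$ and
$h_j^{t_j}=\max(M_j|U-V|,|V|)$. Since $|U|\le|U-V|+|V|$, we obtain
\begin{equation}\label{E:step}
\tfrac12\,h_{j-1}^{t_j}\le h_j^{t_j}\le 2M_j\,h_{j-1}^{t_j}.
\end{equation}
Hence the function $v_j=\log h_j-\log h_{j-1}$ satisfies
$$
-\frac{\log2}{t_j}\le v_j\le\frac{\log(2M_j)}{t_j}\le\frac{2^{-j}}{t_{j-1}},
$$
where the last inequality comes from \eqref{E:param}. As $t_i\ge2^{i-j}t_j$ for
$i\ge j$, the series $\sum v_i$ converges uniformly, and for $j\ge1$
$$
-\frac{\log2}{t_j}\le\sum_{i>j}v_i\le\frac1{2t_j}.
$$
This gives \eqref{E:size}, because $e^{1/2}<2$.

Each $\log h_j$ is plurisubharmonic, and therefore so is $\log h$. The bound
$\|P_j\|\le2$ follows from \eqref{E:size}. The bound on $w$ follows from
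$h_j\ge|w|$. Finally, \eqref{E:size} shows that
$$
\overline D=\{h\le1\}=\bigcap_{j\ge1}\big\{|P_j|\le2,\ |w|^{t_j}\le2\big\},
$$
and this set is polynomially convex.
\end{proof}

The regularity of $h$ is governed by the next lemma, which is proved in the
Appendix. The important point is that the constant $L_j$ does not involve the
integers $k_i$.

\begin{Lem}\label{L:mod}
Let $L_j=2\cdot4^jM_1\cdots M_j$. For $j\ge1$ and $x,y\in S$,
$$
|v_j(x)-v_j(y)|\le\min\Big\{4L_j\,|x-y|,\ \frac{2\log(2M_j)}{t_j}\Big\}.
$$
\end{Lem}

\subsection{A lower bound for divisors}
We begin with the size of $p_j'$ at the zeros of $p_j$.

\begin{Lem}\label{L:der}
The zeros of $p_j$ are simple, and
$$
\sum_{p_j(a)=0}\frac1{|p_j'(a)|}\le\frac1{\mu_j}.
$$
\end{Lem}

\begin{proof}
There are $t_j$ zeros, so it is enough to show that $|p_j'|\ge t_j\mu_j$ on the
set $E_j=\{|p_j|\le2\}$. This is clear for $j=0$.

Let $j\ge1$. On $E_j$ we have $|p_{j-1}^{k_j}-1|\le2/M_j\le1/2$. Hence
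$E_j\subset E_{j-1}$, and $|p_{j-1}|^{k_j-1}\ge1/2$ on $E_j$. By induction,
$$
|p_j'|=M_jk_j\,|p_{j-1}|^{k_j-1}\,|p_{j-1}'|
\ge\tfrac12M_jk_j\,t_{j-1}\mu_{j-1}=t_j\mu_j
$$
on $E_j$.
\end{proof}

Recall the Euler--Jacobi formula. Suppose that $p$ has degree $t$, leading
coefficient $\lambda$ and simple zeros. If $q$ is a polynomial of degree at most
$t-1$, then
\begin{equation}\label{E:EJ}
\sum_{p(a)=0}\frac{q(a)}{p'(a)}
=\frac1\lambda\cdot\big(\text{coefficient of $\zeta^{t-1}$ in $q$}\big).
\end{equation}
It follows by integrating $q/p$ over a large circle.

\begin{Prop}\label{P:key}
Let $\xi=(z_0,w_0)\in D$, and let $j\ge1$ be so large that $|w_0|^{t_j}<1/2$.
Then
$$
N_\xi\big(P_j-P_j(\xi)\big)\ge\mu_j/2 .
$$
\end{Prop}

\begin{proof}
We drop the index $j$ from $P_j$, $p_j$, $t_j$ and $\mu_j$. Let $\lambda$ be the
leading coefficient of $p$, and let $\rho=2^{-1/t}$. Suppose that
\begin{equation}\label{E:sol}
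P-P(\xi)=(z-z_0)\,g+(w-w_0)\,\tilde g,\qquad g,\tilde g\in\Hi(D).
\end{equation}

If $a$ is a zero of $p$, then $h_j(aw,w)=|w|$. By \eqref{E:size}, the point
$(aw,w)$ lies in $D$ whenever $|w|\le\rho$. So the function
$$
c(w)=w^{1-t}\sum_{p(a)=0}\frac{g(aw,w)}{p'(a)}
$$
is holomorphic near $\{|w|\le\rho\}$, except possibly at the origin.

Let $g=\sum g_m$ be the homogeneous expansion of $g$. Then
$g_m(aw,w)=w^mg_m(a,1)$, and $g_m(\zeta,1)$ has degree at most $m$. By
\eqref{E:EJ}, the terms with $m\le t-2$ contribute nothing to $c$. Thus
\begin{equation}\label{E:c}
c(w)=\sum_{m\ge t-1}w^{m-t+1}\sum_{p(a)=0}\frac{g_m(a,1)}{p'(a)},
\end{equation}
and the singularity at the origin is removable. The maximum principle and Lemma
\ref{L:der} now give
\begin{equation}\label{E:cbound}
|c(w_0)|\le\rho^{1-t}\,\frac{\|g\|}{\mu}\le\frac{2\|g\|}{\mu}.
\end{equation}

We claim that $c(w_0)=1$. Restrict \eqref{E:sol} to the line $w=w_0$. Whenever
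$(z,w_0)\in D$ we find
$$
g(z,w_0)=q(z),\qquad\text{where}\quad q(z)=\frac{P(z,w_0)-P(z_0,w_0)}{z-z_0}.
$$
Here $q$ is a polynomial of degree $t-1$ with leading coefficient $\lambda$.

If $w_0\ne0$, the polynomial $\zeta\mapsto q(\zeta w_0)$ has leading coefficient
$\lambda w_0^{t-1}$, and \eqref{E:EJ} gives $c(w_0)=1$. If $w_0=0$, then by
\eqref{E:c} and \eqref{E:EJ} the number $\lambda\,c(0)$ is the coefficient of
$z^{t-1}$ in $g(z,0)=q(z)$. So again $c(0)=1$.

The claim and \eqref{E:cbound} show that $\|g\|\ge\mu/2$.
\end{proof}

\subsection{Failure of Gleason's problem}

\begin{Thm}\label{T:main}
Let $\omega$ be a modulus of continuity with $\omega(\delta)/\delta\to\infty$ as
$\delta\to0$. There is a balanced pseudoconvex domain $D\subset\C^2$ of class
$C^\omega$, with polynomially convex closure, which has the following property.
For every $\xi\in D$ there is $f\in A(D)$ with $f(\xi)=0$ that is not divisible
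at $\xi$.
\end{Thm}

In particular, Gleason's problem has a negative answer at every point of $D$, for
both $A(D)$ and $\Hi(D)$. The choice $\omega(\delta)=\delta\log(1/\delta)$ for
small $\delta$ gives a single domain that is of class $C^\alpha$ for all
$\alpha<1$.

\begin{proof}
Take $M_j=4$ for all $j$, so that $L_j=2\cdot16^j$ and $\mu_j=2^j$. By the
hypothesis on $\omega$, there are $\delta_j>0$ such that
$$
4L_j\,\delta\le2^{-j}\omega(\delta)\qquad\text{for }0\le\delta\le\delta_j .
$$
Choose $k_j$ so large that \eqref{E:param} holds and
$$
\frac{2\log8}{t_j}\le2^{-j}\omega(\delta_j).
$$We use the first bound of Lemma \ref{L:mod} when $|x-y|\le\delta_j$, and the
second bound otherwise. In both cases
$$
|v_j(x)-v_j(y)|\le2^{-j}\omega(|x-y|),\qquad x,y\in S .
$$
Since $\log h=\log h_0+\sum v_j$ and $\log h_0$ is Lipschitz on $S$, the domain
$D$ of Lemma \ref{L:size} is of class $C^\omega$.

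Now fix $\xi\in D$ and put $f_j=P_j-P_j(\xi)$. Then $\|f_j\|\le4$ and
$f_j(\xi)=0$. Since $|w|<1$ on $D$, Proposition \ref{P:key} gives
$N_\xi(f_j)\ge2^{j-1}$ for all large $j$. Part (1) of Lemma \ref{L:soft}
completes the proof.
\end{proof}

\begin{Cor}\label{C:fg}
Let $D$ be the domain of Theorem \ref{T:main}. For no $\xi\in D$ is the maximal
ideal $\mathfrak m_\xi$ of $A(D)$ finitely generated.
\end{Cor}

This is immediate from part (4) of Lemma \ref{L:soft}.

We note that Theorem \ref{T:main} carries over to every dimension $n\ge3$. The
product of $D$ with the unit polydisc in $\C^{n-2}$ is balanced, pseudoconvex and
of class $C^\omega$. A solution of \eqref{E:div} on the product, for a function
of $(z,w)$ alone, restricts to a solution on the slice through $\xi$.

\subsection{The loss of smoothness}
We measure smoothness by the rate of polynomial approximation. For $s>0$, let
$\Lambda^s(D)$ consist of the functions $f\in A(D)$ for which
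$$
\inf\big\{\|f-q\|:\ q\text{ a polynomial of degree at most }k\big\}=O(k^{-s})
$$
as $k\to\infty$.

\begin{Thm}\label{T:loss}
Let $0<\alpha\le1$ and $\beta=1/\alpha-1$.
\begin{itemize}
\item[(a)] Let $D\subset\C^n$ be a balanced domain of class $C^\alpha$, and let
$s>\beta$. For every $f\in\Lambda^s(D)$ with $f(0)=0$, equation \eqref{E:div}
with $\xi=0$ has a solution with $g_i\in A(D)$.
\item[(b)] If $\alpha<1$, there is a balanced pseudoconvex domain $D\subset\C^2$
of class $C^\alpha$ with the following property. For all $0<s<\beta$ and all
$\xi\in D$, some $f\in\Lambda^s(D)$ with $f(\xi)=0$ is not divisible at $\xi$.
\end{itemize}
\end{Thm}

\begin{proof}
For (a) we use Leibenzon's operators
$$
T_iq(x)=\int_0^1\frac{\partial q}{\partial x_i}(\tau x)\,d\tau .
$$
They map polynomials to polynomials, and $q-q(0)=\sum x_iT_iq$.

Let $q$ have degree at most $k$, where $k\ge2$. Bernstein's inequality on the
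lines through the origin gives $|q|\le e\|q\|$ on the set $\{h\le1+1/k\}$. Let
$x\in D$ and $0\le\tau\le1$. Since $h$ is H\"older continuous on bounded sets and
$h(\tau x)\le\tau$, this set contains the ball with center $\tau x$ and radius
$c\,(1+1/k-\tau)^{1/\alpha}$. By Cauchy's estimate,
\begin{equation}\label{E:grad}
|\nabla q(\tau x)|\le C\,\|q\|\,(1+1/k-\tau)^{-1/\alpha}.
\end{equation}
Integrating in $\tau$ gives $\|T_iq\|\le Ck^\beta\log k\,\|q\|$. The logarithm is
needed only when $\alpha=1$.

Now let $f\in\Lambda^s(D)$ with $f(0)=0$. Telescoping a sequence of polynomial
approximations, we can write $f=\sum_{m\ge1}q_m$. Here $q_m$ has degree at most
$2^m$, vanishes at the origin, and satisfies $\|q_m\|\le C2^{-ms}$. Since
$s>\beta$, the series $g_i=\sum_mT_iq_m$ converge uniformly, and their sums solve
\eqref{E:div}.

For (b) we return to Section \ref{SS:constr} with
$$
M_j=4\,t_j^{\beta_j},\qquad\beta_j=\frac{j}{j+1}\,\beta ,
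$$
and we choose the $k_j$ one after another. Since $\log M_j$ grows like
$\log k_j$, condition \eqref{E:param} holds once $k_j$ is large.

Take a weighted geometric mean of the two bounds in Lemma \ref{L:mod}. Using
$\alpha\beta=1-\alpha$, we find that the $C^\alpha$-seminorm of $v_j$ on $S$ is
at most
$$
(4L_j)^\alpha\Big(\frac{2\log(2M_j)}{t_j}\Big)^{1-\alpha}
\le C_j\,t_j^{-(1-\alpha)/(j+1)}\,(\log t_j)^{1-\alpha},
$$
where $C_j$ does not depend on $k_j$. We choose $k_j$ so that this is at most
$2^{-j}$. Then $D$ is of class $C^\alpha$.

Fix $0<s<\beta$ and $\xi\in D$, and put $f_j=t_j^{-s}\big(P_j-P_j(\xi)\big)$. We
have $\mu_j\ge t_j^{\beta_j}$. Proposition \ref{P:key} therefore gives
$$
N_\xi(f_j)\ge\tfrac12\,t_j^{\beta_j-s}\longrightarrow\infty .
$$
By Lemma \ref{L:soft}, some $f=\sum c_jf_j$ with $\{c_j\}\in\ell^1$ is not
divisible at $\xi$. The terms with $t_j\le k$ form a polynomial of degree at most
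$k$. The remaining terms have total norm at most $4k^{-s}\sum|c_j|$. Hence
$f\in\Lambda^s(D)$.
\end{proof}

\noindent{\em Remark.} Theorem \ref{T:main} rests on a bounded sequence of
homogeneous polynomials $P_j$ with $N_0(P_j)\to\infty$. For the existence of such
a sequence, the hypothesis on $\omega$ is sharp. Indeed, let $D$ be Lipschitz and
let $P$ be homogeneous of degree $t\ge2$. Then \eqref{E:grad} gives
$\|\nabla P\|\le Ct\|P\|$. Euler's identity
$P=t^{-1}\sum x_i\,\partial P/\partial x_i$ shows that $N_0(P)\le C\|P\|$, with
$C$ independent of $t$.

\section{Further results}\label{S:further}

\subsection{Domains near the ball}
We use the following case of the lemniscate theorem of Bloom, Levenberg and
Lyubarskii \cite{BLL}.
\medskip

{\em There are pairs $\Phi_N=(U_N,V_N)$ of homogeneous polynomials on $\C^2$, of
a common degree $N\to\infty$ and without a common factor, such that
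$\max(|U_N|,|V_N|)^{1/N}\to1$ uniformly on $S$.}
\medskip

\begin{Prop}\label{P:ball}
Let $\mathbb B$ be the unit ball of $\C^2$ and let $0<\epsilon<1$. The domain in
Theorem \ref{T:main} can be chosen to lie between $(1-\epsilon)\mathbb B$ and
$(1+\epsilon)\mathbb B$.
\end{Prop}

\begin{proof}
Let $D=\{h<1\}$ be the domain constructed in the proof of Theorem \ref{T:main}.
Put $\Phi=\Phi_N$ and $D^*=\Phi^{-1}(D)$. This is a balanced domain with
Minkowski function $(h\circ\Phi)^{1/N}$. It is pseudoconvex and of class
$C^\omega$. Its closure $\Phi^{-1}(\overline D)$ is polynomially convex. Since
$h$ is comparable to $\max(|z|,|w|)$, the required inclusions hold for large $N$.

By part (2) of Lemma \ref{L:soft}, it remains to show that $D^*$ has no Gleason
point. Suppose that it has one. By part (3) of that lemma, there is then a
Gleason point $\xi$ with $\det\Phi'(\xi)\ne0$. We will show that $\eta=\Phi(\xi)$
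is a Gleason point of $D$, which contradicts Theorem \ref{T:main}.

The map $\Phi$ is proper. For $G$ holomorphic on $D^*$ put
$$
\Tr G(y)=\sum_{\Phi(x)=y}G(x),
$$
where points are counted with multiplicity. The operator $\Tr$ maps $\Hi(D^*)$
into $\Hi(D)$, and it maps polynomials to polynomials. It also satisfies
$\Tr\big((f\circ\Phi)\,G\big)=f\,\Tr G$.

Write $\Phi(x)-\eta=B(x)(x-\xi)$, where $B$ is a matrix of polynomials, and let
$b=\det B$. By Cramer's rule,
\begin{equation}\label{E:cramer}
b(x)\,(x-\xi)=\operatorname{adj}B(x)\,\big(\Phi(x)-\eta\big).
\end{equation}
Thus $b$ vanishes at every point of $\Phi^{-1}(\eta)$ other than $\xi$, while
$b(\xi)=\det\Phi'(\xi)$. So the polynomial $\theta=\Tr b$ satisfies
$\theta(\eta)\ne0$.

Let $f\in\Hi(D)$ with $f(\eta)=0$. Divide $f\circ\Phi$ at $\xi$, multiply by $b$
and use \eqref{E:cramer}. This gives
$$
b\,(f\circ\Phi)=(U_N-\eta_1)\,G_1+(V_N-\eta_2)\,G_2,\qquad G_1,G_2\in\Hi(D^*).
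$$
Applying $\Tr$, we see that $\theta f$ is divisible at $\eta$. The function
$(\theta-\theta(\eta))f$ is also divisible at $\eta$, because $\theta$ is a
polynomial. Hence $f$ is divisible at $\eta$.
\end{proof}

\subsection{Basins of attraction}
Let $p$ be a polynomial of one variable of degree $d\ge2$, with filled Julia set
$K$ and Green function $G$. We recall that $G$ is continuous and nonnegative, and
that $K=\{G=0\}$. Also $G\circ p=d\,G$, and
$\big|G(\zeta)-\log^+|\zeta|\big|\le C_0$ for some constant $C_0$.

The basin of attraction of the origin for the map
$(z,w)\mapsto\big(w^dp(z/w),w^d\big)$ is the balanced pseudoconvex domain $D_p$
with Minkowski function
$$
h(z,w)=|w|\,e^{G(z/w)},
$$
extended to $w=0$ by continuity.

\begin{Prop}\label{P:basin}
Let $p$, $K$ and $D_p$ be as above.
\begin{itemize}
\item[(a)] If $K$ has Hausdorff dimension greater than one, then Gleason's
problem at the origin has a positive answer for $A(D_p)$ and for $\Hi(D_p)$.
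\item[(b)] If $K$ has zero analytic capacity, then the answer at the origin is
negative for both algebras. This is so, in particular, when $K$ has Hausdorff
dimension less than one.
\end{itemize}
\end{Prop}

\begin{proof}
(a) By Frostman's lemma, $K$ carries a probability measure $\sigma$ for which
$\int|\zeta-a|^{-1}d\sigma(a)$ is bounded on $\C$. It follows that the function
$$
I(z,w)=\int\frac{d\sigma(a)}{|z-aw|}
$$
is bounded on $S$. By homogeneity it is bounded on $\{h\ge1/2\}$.

Let $f\in\Hi(D_p)$ with $f(0)=0$. We have $|w|<1$ on $D_p$, and $(aw,w)\in D_p$
whenever $a\in K$ and $|w|<1$. So
$$
u_a(z,w)=\frac{f(z,w)-f(aw,w)}{z-aw}
$$
is holomorphic on $D_p$, and it is jointly continuous in $a\in K$ and
$(z,w)\in D_p$. Then $f=zg_1+wg_2$, where
$$
g_1=\int u_a\,d\sigma(a),\qquad
g_2=\int\Big(\frac{f(aw,w)}{w}-a\,u_a\Big)\,d\sigma(a).
$$
The Schwarz lemma gives $|f(aw,w)/w|\le\|f\|$. Together with the bound on $I$,
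this shows that $|g_i|\le C\|f\|$ on $\{1/2\le h<1\}$. By the maximum principle
the same bound holds on all of $D_p$.

The maps $f\mapsto g_i$ are therefore bounded and linear. They send polynomials
to polynomials, so they also send functions in $A(D_p)$ to functions in
$A(D_p)$.

(b) By part (2) of Lemma \ref{L:soft}, it suffices to show that the origin is not
a Gleason point. Suppose that it is. In this proof $p_j$ denotes the $j$-th
iterate of $p$, of degree $t=d^j$, and $P_j$ denotes its homogenization. Since
$G\circ p_j=tG$, we have
\begin{equation}\label{E:green}
\big|\,tG-\log^+|p_j|\,\big|\le C_0 .
\end{equation}
In particular $\|P_j\|\le e^{C_0}$. By \eqref{E:cg}, the numbers $N_0(P_j)$ are
bounded.

Taking homogeneous parts of degree $t-1$ in the divisors, we obtain
$$
P_j=zQ_j+wR_j,\qquad |Q_j|\le Ch^{t-1}.
$$
The polynomial $q_j(\zeta)=Q_j(\zeta,1)$ has degree $t-1$ and the same leading
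coefficient as $p_j$. It satisfies $|q_j|\le Ce^{tG}$.

By \eqref{E:green}, the function $q_j/p_j$ is holomorphic on $\{tG>C_0\}$, and it
is bounded there by $Ce^{C_0}$. At infinity it equals $1/\zeta+O(\zeta^{-2})$.
The sets $\{tG>C_0\}$ exhaust $\C\setminus K$ as $j\to\infty$. By Montel's
theorem, a subsequence converges to a bounded holomorphic function on
$\C\setminus K$ that equals $1/\zeta+O(\zeta^{-2})$ at infinity. So $K$ has
positive analytic capacity, contrary to the hypothesis.

The last assertion is Painlev\'e's theorem that compact sets of zero length have
zero analytic capacity.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{L:mod}}
The second bound follows from \eqref{E:step}, which gives
$|v_j|\le\log(2M_j)/t_j$. For the first, let $\nabla$ denote the complex
gradient. We claim that on $S$
\begin{equation}\label{E:lip}
\max\big(|\nabla P_j|,|\nabla w^{t_j}|\big)\le L_j\,t_j\,h_j^{t_j},\qquad j\ge0 .
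\end{equation}
For $j=0$ the left side equals $1$, while $L_0=2$ and $h_0\ge1/\sqrt2$ on $S$.

Assume \eqref{E:lip} for $j-1$, and let $F$ be either $P_{j-1}$ or
$w^{t_{j-1}}$. Then $|F|\le h_{j-1}^{t_{j-1}}$. Using \eqref{E:step} in the last
step, we get
$$
|\nabla F^{k_j}|=k_j\,|F|^{k_j-1}|\nabla F|
\le L_{j-1}\,t_j\,h_{j-1}^{t_j}\le2L_{j-1}\,t_j\,h_j^{t_j}.
$$
Now $P_j$ is $M_j$ times the difference of the two functions $F^{k_j}$, and
$w^{t_j}$ is one of them. Since $L_j=4M_jL_{j-1}$, this proves \eqref{E:lip}.

The function $\log h_j$ is the larger of $t_j^{-1}\log|P_j|$ and
$t_j^{-1}\log|w^{t_j}|$. At a point of $S$ where one of these attains the
maximum, it is smooth, and by \eqref{E:lip} its gradient has length at most
$L_j$. Hence $\log h_j$ is Lipschitz with constant $L_j$ along great circles of
$S$. The spherical distance is at most twice the Euclidean one, so
$$
|\log h_j(x)-\log h_j(y)|\le2L_j\,|x-y|,\qquad x,y\in S .
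$$
Adding the estimates for $j$ and $j-1$, and using $L_{j-1}\le L_j$, gives the
first bound of the lemma. \qed

\end{document}
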